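\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{The Remainder in the Heat Trace of a Convex Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The heat trace of a polygon consists of three explicit terms and an exponentially small remainder. M\aa rdby and Rowlett computed the decay rate of this remainder for integrable polygons and conjectured that it is governed by the shortest closed geodesic for every convex polygon. We settle this conjecture and extend the answer to all dimensions. For a convex polytope, let $L$ be the least length of a closed curve meeting a family of facets that have no common point. We prove that the remainder is $O(t^{-M}e^{-L^2/4t})$ for any assignment of Dirichlet and Neumann conditions to the facets. For Dirichlet conditions the exponent is exact for all convex polygons, all simplices and almost all convex polytopes. In the plane this proves the conjecture when geodesics may turn at vertices and run along sides. For billiard trajectories it is false, already for the regular pentagon. We then show that a convex planar domain isospectral to a polygon is a polygon, and that almost every simplex, in any dimension, is isospectral to only finitely many simplices.
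\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
In his lecture on hearing the shape of a drum, Kac \cite{Kac} studied the heat trace of a polygon by comparing it with that of the wedges at its corners. For a polygon $P$ with angles $\gamma_i$ and Dirichlet eigenvalues $\lambda_j$ the outcome, in the form found in \cite{Fed1,MS}, is
\begin{equation}\label{eq:three}
\sum_j e^{-t\lambda_j}=\frac{|P|}{4\pi t}-\frac{|\partial P|}{8\sqrt{\pi t}}+\sum_i\frac{\pi^2-\gamma_i^2}{24\pi\gamma_i}+R_P(t).
\end{equation}
Van den Berg and Srisatkunarajah \cite{BS} proved that $R_P(t)=O(e^{-c/t})$, with an explicit constant $c$ that is far from optimal. The corresponding local terms for polyhedra go back to Fedosov \cite{Fed2}. Since the expansion stops, all further geometric information sits in the remainder, and the first thing to ask for is its true decay rate. M\aa rdby and Rowlett \cite{MR} computed this rate for rectangles and for the three triangles with explicitly known spectrum. They found $R_P(t)=O(e^{-(L^2-\e)/4t})$ for every $\e>0$, where $L$ is the length of the shortest closed geodesic, and conjectured the same for every convex polygon.

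Closed geodesics are known to control the singularities of the wave trace \cite{Wun,Hil}. For triangles, the singularity at the shortest one was found by Durso \cite{Dur} and Hillairet \cite{Hil}. Smoothness of the wave trace on $(0,L)$ does not give the conjectured bound, however. One needs to know the wave trace exactly on that interval. There is also the question of which paths through a corner should count as geodesics. The integrable polygons cannot decide this, because their corners do not diffract.

We show that the right length has a simple description in every dimension. For a convex polytope $P\subset\R^n$, let $L(P)$ be the least length of a closed curve meeting a family of facets with empty intersection. Theorem \ref{thm:upper} bounds the remainder by $Ct^{-M}e^{-L(P)^2/4t}$ for Dirichlet, Neumann and mixed conditions. Theorem \ref{thm:sharp} shows that for Dirichlet conditions this exponent is exact for every convex polygon, for every simplex and for almost every convex polytope. For a polygon, $L(P)$ is the length of the shortest closed geodesic if geodesics may turn freely at vertices, so that a side traversed twice counts as one. With this meaning the conjecture is true and sharp. If only billiard trajectories and their limits are admitted, it fails for every regular polygon with at least five sides.

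The main ingredient is elementary. The volume of the set of translates of a loop that fit inside $\rho P$ is a polynomial in $\rho$, as long as the loop is shorter than $\rho L(P)$. We apply this to Brownian loops for the lower bounds, and to chains of short wave propagators for the upper bound. The idea that Brownian loops touching several objects give a contribution of definite sign, with decay set by the shortest such loop, appears in Schaden's work on many-body Casimir energies \cite{Sch}. Shortest billiard trajectories were characterized through translates of loops by Bezdek and Bezdek \cite{BB}.

The paper is organized as follows. Section \ref{sec:tools} fixes notation and recalls the analytic tools. Section \ref{sec:loops} contains the geometry of loops in polytopes. In Section \ref{sec:remainder} we prove the upper and lower bounds and give the counterexample to the billiard version of the conjecture. Section \ref{sec:inverse} contains the two inverse spectral results, and Section \ref{sec:discussion} discusses what remains open.

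\section{Heat Traces, Wave Traces and Brownian Loops}\label{sec:tools}
Throughout, $n\ge2$, $[m]=\{1,\dots,m\}$, and
\[
P=\{x\in\R^n: u_i\cdot x\le b_i\text{ for all }i\in[m]\}
\]
is a compact polytope with nonempty interior and facets $F_1,\dots,F_m$. Here $u_i$ is the outer unit normal of $F_i$. For $c\in\R^m$ we write
\[
V(c)=\vol\{x:u_i\cdot x\le c_i\text{ for all }i\in[m]\}.
\]
This function is continuous and positively homogeneous of degree $n$. For standard facts on convex bodies we refer to \cite{Schn}.

Each facet is labelled Dirichlet or Neumann. Let $H_P$ be the self-adjoint operator associated with the form $\int_P|\nabla f|^2$ on the $H^1$ functions vanishing on the Dirichlet facets. Its eigenvalues $\lambda_j$ grow like $j^{2/n}$. The heat trace and the wave trace are
\[
Z_P(t)=\sum_je^{-t\lambda_j},\qquad w_P(s)=\sum_j\cos\bigl(s\sqrt{\lambda_j}\bigr).
\]
The latter is an even tempered distribution, and
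\begin{equation}\label{eq:transmutation}
Z_P(t)=\langle w_P,g_t\rangle,\qquad g_t(s)=(4\pi t)^{-1/2}e^{-s^2/4t}.
\end{equation}
We regard bounded functions of $H_P$ as operators on $L^2(\R^n)$ by extending them by zero. The first tool we need is finite propagation speed.

\begin{thm}[see \cite{CGT,Sik}]\label{thm:speed}
Let $f\in L^2(\R^n)$ be supported in the closed ball of radius $\eta$ about $y$. Then $\cos(s\sqrt{H_P})f$ is supported in the closed ball of radius $\eta+|s|$ about $y$. It is unchanged if $P$ is replaced by a polytope which agrees with $P$, boundary conditions included, in an open ball about $y$ of larger radius.
\end{thm}

The second assertion follows from the first by uniqueness for the wave equation.

The second tool concerns Dirichlet conditions. A \emph{loop} is a continuous map $\omega:[0,1]\to\R^n$ with $\omega(0)=\omega(1)=0$. We give the space of loops the supremum norm and write $\len(\omega)\in[0,\infty]$ for the length. For a convex body $\Omega$ put
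\[
\Omega\ominus\omega=\{x:x+\omega([0,1])\subset\Omega\}.
\]
This is a convex set, and its volume is jointly continuous in $\Omega$ and $\omega$. For the polytope $P$ we have
\[
\vol(P\ominus\omega)=V(b-h(\omega)),\qquad h_i(\omega)=\max_{0\le\tau\le1}u_i\cdot\omega(\tau).
\]
Let $\beta$ be the standard Brownian bridge in $\R^n$. The Feynman--Kac formula for the Dirichlet heat kernel, integrated over the diagonal, reads
\begin{equation}\label{eq:FK}
Z_\Omega(t)=(4\pi t)^{-n/2}\,\E\vol\bigl(\Omega\ominus\sqrt{2t}\,\beta\bigr).
\end{equation}

\begin{thm}[Schilder, see {\cite[Section 5.2]{DZ}}]\label{thm:schilder}
Put $I(\omega)=\int_0^1|\dot\omega|^2$ for loops in $H^1$ and $I(\omega)=\infty$ otherwise. The sublevel sets of $I$ are compact. For open sets $\mathcal O$ and closed sets $\mathcal C$ of loops,
\begin{align*}
\liminf_{t\to0}4t\log\mathbb P(\sqrt{2t}\,\beta\in\mathcal O)&\ge-\inf_{\mathcal O}I,\\
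\limsup_{t\to0}4t\log\mathbb P(\sqrt{2t}\,\beta\in\mathcal C)&\le-\inf_{\mathcal C}I.
\end{align*}
\end{thm}

We will use it in the following form.

\begin{lem}\label{lem:LD}
Let $D\ge0$ be a continuous function of polynomial growth on the space of loops which depends only on the image of the loop.
\begin{enumerate}[label=(\alph*)]
\item If $D(\omega)>0$, then $\liminf_{t\to0}4t\log\E D(\sqrt{2t}\,\beta)\ge-\len(\omega)^2$.
\item If $D$ vanishes outside a closed set all of whose loops have length greater than $\ell$, then $\limsup_{t\to0}4t\log\E D(\sqrt{2t}\,\beta)<-\ell^2$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $I\ge\len^2$, with equality at constant speed. For (a), parametrize $\omega$ at constant speed and apply the lower bound to $\{D>D(\omega)/2\}$. For (b), the infimum of $I$ over the closed set is attained or infinite, so it exceeds $\ell^2$. Now use H\"older's inequality and the fact that $\|\beta\|$ has moments of all orders.
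\end{proof}

\section{Loops in Polytopes}\label{sec:loops}
In this section we introduce the length $L(P)$ and study the volume of $P\ominus\omega$. We first treat general polytopes, and then obtain more precise statements for polygons and simplices.

\subsection{Separated Families of Facets}
\begin{defn}
A set $S\subseteq[m]$ is \emph{separated} if $\bigcap_{i\in S}F_i=\emptyset$. For such $S$, let $L_S$ be the least length of a closed curve meeting every $F_i$ with $i\in S$. We put
\[
L=L(P)=\min\{L_S:S\text{ separated}\}.
\]
\end{defn}
The minimum defining $L_S$ is attained by a closed polygonal path with one vertex on each $F_i$, $i\in S$. This path lies in $P$, and $L>0$.

For a polygon, a \emph{closed geodesic} will mean a nonconstant closed polygonal path in $P$ which turns only on $\partial P$ and obeys the law of reflection except at the vertices of $P$, where it may turn arbitrarily. This is the usual notion of a diffractive geodesic \cite{Hil}.

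\begin{prop}\label{prop:geodesic}
For a convex polygon, $L$ is the length of the shortest closed geodesic. If $m\ge4$, it is twice the least distance between two disjoint sides.
\end{prop}
\begin{proof}
If $m\ge4$, a set of sides is separated exactly when it contains two disjoint sides. This gives the second statement. Each end of a shortest segment between two sides is a vertex or the foot of a perpendicular, so the segment traversed twice is a closed geodesic. For a triangle the minimizer is the solution of Fagnano's problem. It is the orthic triangle in the acute case and the shortest altitude traversed twice otherwise, and both are closed geodesics.

Conversely, let $x(\tau)$ be a closed geodesic of unit speed, and suppose that all the sides it meets contain a point $v$. The function $(x-v)\cdot\dot x$ has derivative $1$ along each segment. It is continuous at a reflection in a side through $v$. The only vertex the path can visit is $v$, and there the function tends to $0$ from both sides. So it is strictly increasing, which is impossible on a closed path. Hence the sides that are met form a separated set, and the length is at least $L$.
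\end{proof}

\begin{prop}\label{prop:lift}
Let $h\in\R^m$. Suppose that whenever $0<s<1$ and $u_i\cdot x+sh_i\le b_i$ for all $i$, the set of indices where equality holds is not separated. Then $P'=\{x:u_i\cdot x+h_i\le b_i\text{ for all }i\}$ is nonempty, and $V(b-sh)$ is a polynomial in $s\in[0,1]$ of degree at most $n$.
\end{prop}
\begin{proof}
Consider the $(n+1)$-dimensional polytope
\[
\widehat P=\{(x,s):0\le s\le1,\ u_i\cdot x+sh_i\le b_i\text{ for all }i\}.
\]
A vertex with $0<s<1$ would be the only solution of its active equations $u_i\cdot x+sh_i=b_i$, $i\in S$. By hypothesis there is a point $x_0\in\bigcap_{i\in S}F_i$, and $(x_0,0)$ is a second solution. So all vertices have $s=0$ or $s=1$. It follows that $P'\neq\emptyset$ and that the slice of $\widehat P$ at height $s$ is $(1-s)P+sP'$. Its volume is a polynomial of degree at most $n$ by Minkowski's theorem.
\end{proof}

\begin{prop}\label{prop:poly}
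For each $\ell<L$ there is $\e>0$ with the following property. If $\len(\omega)\le\ell$ and $d\in[-\e,\e]^m$, then $V(\rho b-h(\omega)-d)$ is a polynomial in $\rho\in[1,\infty)$ of degree at most $n$.
\end{prop}
\begin{proof}
By compactness we can choose $\e$ so that, for each separated $S$, no closed curve of length at most $\ell$ passes through points $y_i$, $i\in S$, with
\[
u_i\cdot y_i\ge b_i-\e,\qquad u_j\cdot y_i\le b_j+\e\quad\text{for all }j.
\]
Suppose that $0<s<1$ and $u_j\cdot x+s(h_j(\omega)+d_j)\le b_j$ for all $j$, with equality for $j\in S$. The points of the curve $x+s\omega$ that maximize $u_i\cdot y$, $i\in S$, satisfy the displayed inequalities. Hence $S$ is not separated, and Proposition \ref{prop:lift} applies to $h=h(\omega)+d$. Finally $V(\rho b-h)=\rho^nV(b-h/\rho)$.
\end{proof}

\subsection{Polygons}
Let $n=2$ and number the sides counterclockwise, modulo $m$. For $c\in\R^m$ put
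\[
J_c(x)=\{i:u_i\cdot x>c_i\},\qquad N_c(x)=1-\#J_c(x)+\#\{i:i,i+1\in J_c(x)\}.
\]
We need the following planar case of the Brianchon--Gram identity for virtual polytopes \cite{KP}.

\begin{lem}\label{lem:winding}
The function $N_c$ vanishes almost everywhere outside a bounded set, and $Q(c)=\int N_c(x)\,dx$ is a quadratic form in $c$.
\end{lem}
\begin{proof}
The proof is given in Appendix \ref{appendix}.
\end{proof}

We have $N_c(x)=1$ if $J_c(x)$ is empty or all of $[m]$. These two regions have areas $V(c)$ and $V(-c)$. Elsewhere $N_c(x)=1-k_c(x)$, where $k_c(x)\ge1$ is the number of maximal cyclic intervals in $J_c(x)$. Therefore
\begin{equation}\label{eq:planar}
V(c)-Q(c)=U(c)-V(-c),\qquad U(c)=\int_{\{J_c\ne\emptyset,[m]\}}(k_c(x)-1)\,dx\ \ge\ 0.
\end{equation}
In particular $U$ is continuous and of quadratic growth.

\begin{prop}\label{prop:polygon}
Let $P$ be a convex polygon with $m\ge4$ sides.
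\begin{enumerate}[label=(\alph*)]
\item There are loops of length arbitrarily close to $L$ with $U(b-h(\omega))>0$.
\item The function $V(h(\omega)-b)$ vanishes outside a closed set of loops, all of length greater than $L$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Take disjoint sides $F_i,F_j$ and points $A\in F_i$, $C\in F_j$ with $|A-C|=L/2$. Choose $A'$ close to $A$ which violates the $i$th inequality of $P$ and satisfies the others strictly. Choose $C'$ close to $C$ in the same way for $j$. Let $\omega$ run from $0$ to $C'-A'$ and back. For $x$ near $A'$ we have $J_{b-h(\omega)}(x)=\{i,j\}$, which consists of two cyclic intervals.

(b) Let $\mathcal C$ be the set of loops for which some $x$ satisfies $u_i\cdot x+h_i(\omega)\ge b_i$ for all $i$. It is closed because the $u_i$ positively span the plane, and $V(h(\omega)-b)$ vanishes outside it. Suppose that $\omega\in\mathcal C$ and $\len(\omega)\le L$. For $s<1$ the loop $s\omega$ is shorter than $L$, so Proposition \ref{prop:lift} gives a point $x'\in P\ominus\omega$. Then $u_i\cdot(x-x')\ge0$ for all $i$, whence $x=x'$. Thus $x+\omega$ lies in $P$ and meets every side.

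This curve contains two points $A,C$ on disjoint sides. Since its length is at most $L$, its image is the segment $AC$ and $|A-C|=L/2$. A segment can meet all $m\ge4$ sides only if it is a diagonal of a quadrilateral $ABCD$. The triangle $ABC$ has an acute angle at $A$ or at $C$, say at $A$. Points of $AB$ near $A$ are then at distance less than $L/2$ from $C$. This contradicts Proposition \ref{prop:geodesic}, as $AB$ and $CD$ are disjoint.
\end{proof}

For an arbitrary convex body $\Omega\subset\R^2$ a weaker positivity survives. Put
\[
T_\Omega(\omega)=\vol(\Omega\ominus3\omega)-3\vol(\Omega\ominus2\omega)+3\vol(\Omega\ominus\omega)-\vol(\Omega).
\]

\begin{prop}\label{prop:third}
Let $\Omega\subset\R^2$ be a convex body of inradius $r$.
\begin{enumerate}[label=(\alph*)]
\item If $3\|\omega\|<r$, then $T_\Omega(\omega)\ge0$.
\item If $T_\Omega$ vanishes on all sufficiently short loops, then $\Omega$ is a polygon.
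\end{enumerate}
\end{prop}
\begin{proof}
(a) By continuity we may assume that $\Omega$ is a polygon. For $0\le s\le3$ the polygon $\Omega_s=\Omega\ominus s\omega$ has interior points. Let $f(s)$ be its area and $\ell_i(s)$ its side lengths. Then $-f'(s)=\sum_ih_i(\omega)\ell_i(s)$, which is twice the mixed area of $\Omega_s$ and the convex hull of $\omega$. Mixed area is monotone and Minkowski linear, and $\Omega_{(s+s')/2}\supset\frac12(\Omega_s+\Omega_{s'})$. So $f'$ is convex and
\[
T_\Omega(\omega)=\int_0^1\bigl(f'(s+2)-2f'(s+1)+f'(s)\bigr)\,ds\ge0.
\]

(b) Fix $0<\delta<r/3$ such that $T_\Omega$ vanishes on loops of length $2\delta$. Let $A$ be an exposed point of $\Omega$. Choose coordinates so that $\Omega\subset\{x_2\ge0\}$ and $\Omega\cap\{x_2=0\}=\{A\}$. Let $\ell(y)$ be the length of the chord $\Omega\cap\{x_2=y\}$. This is a continuous concave function with $\ell(0)=0$. For $0<\sigma<3\delta$ let $y_-(\sigma)<y_+(\sigma)$ be the endpoints of the interval $\{\ell>\sigma\}$. Then $y_-$ is convex, $y_+$ is concave, and $W=y_+-y_-$ is concave.

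The set of translates of a horizontal segment of length $\sigma$ that fit in $\Omega$ has area $\int(\ell(y)-\sigma)_+\,dy$, whose derivative in $\sigma$ is $-W(\sigma)$. Taking for $\omega$ a horizontal segment of length $\delta$ traversed twice, we get
\[
0=T_\Omega(\omega)=\int_0^\delta\bigl(2W(\sigma+\delta)-W(\sigma)-W(\sigma+2\delta)\bigr)\,d\sigma .
\]
Hence $W$, and with it $y_-$, is affine on $(0,3\delta)$. Since $\ell(y_-(\sigma))=\sigma$, the function $\ell$ is linear until it reaches the value $3\delta$. It is the sum of two concave functions describing the two boundary arcs issuing from $A$, so both arcs are straight over this range. One of them has length at least $3\delta/2$.

Every exposed point is therefore an endpoint of a maximal boundary segment of length at least $3\delta/2$. There are finitely many such segments, and $\Omega$ is the closed convex hull of its exposed points.
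\end{proof}

\subsection{Simplices}
Let $P$ be a simplex with barycentric coordinates $\mu_0,\dots,\mu_n$. Put $\xi_i=-\nabla\mu_i$, so that $\sum_i\xi_i=0$, and
\[
\Lambda(\omega)=\sum_{i=0}^n\max_{0\le\tau\le1}\xi_i\cdot\omega(\tau).
\]
Simplices with numbered facets are parametrized up to congruence by the matrix $G=(\xi_i\cdot\xi_j)_{1\le i,j\le n}$, which ranges over the cone $\mathcal G$ of positive definite matrices. For nonempty $S\subseteq[n]$ we write
\[
\xi_S=\sum_{i\in S}\xi_i,\qquad q_S(G)=|\xi_S|^2=\sum_{i,j\in S}G_{ij}.
\]

\begin{prop}\label{prop:simplex}
\hfill
\begin{enumerate}[label=(\alph*)]
\item We have $\vol(P\ominus\omega)=\vol(P)\,(1-\Lambda(\omega))_+^n$, and $1/L$ is the maximum of $\Lambda(\omega)/\len(\omega)$ over nonconstant loops.
\item For each nonempty $S\subseteq[n]$ there is a nonempty open subset of $\mathcal G$ on which $L^2=4/q_S(G)$.
\end{enumerate}
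\end{prop}
\begin{proof}
(a) The set $P\ominus\omega$ is given by $\mu_i(x)\ge\max_\tau\xi_i\cdot\omega(\tau)$ for all $i$. It is homothetic to $P$ with ratio $1-\Lambda(\omega)$, or empty if this number is negative. In particular $\Lambda(\omega)=1$ exactly when a translate of $\omega$ lies in $P$ and meets every facet. The only separated set consists of all the facets, and $\Lambda$ is homogeneous, so the formula for $L$ follows.

(b) Given a loop, choose on it a point $x_i$ maximizing $\xi_i\cdot x$ for each $i$. Let $\pi(0),\dots,\pi(n)$ be the order in which these points occur, and put $\sigma_j=\xi_{\pi(0)}+\dots+\xi_{\pi(j)}$. Summing by parts, with indices modulo $n+1$, we get for any $z\in\R^n$
\begin{equation}\label{eq:parts}
\Lambda(\omega)=\sum_{j=0}^n(\sigma_j-z)\cdot\bigl(x_{\pi(j)}-x_{\pi(j+1)}\bigr)\le\len(\omega)\max_j|\sigma_j-z|.
\end{equation}
Fix a unit vector $v$. Consider the degenerate configuration with $\xi_i=v/|S|$ for $i\in S$ and $\xi_i=-v/(n+1-|S|)$ for the other indices. If the elements of $S$ are not cyclically consecutive in the order $\pi$, the points $\sigma_j$ lie on a segment of length less than $1$. If they are consecutive, two of the $\sigma_j$ differ by $\xi_S$ and the others lie strictly between these two.

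Hence for all nearby configurations with $\sum\xi_i=0$, and for every $\pi$, the points $\sigma_j$ lie in a ball of radius $|\xi_S|/2$. By \eqref{eq:parts}, $\Lambda\le\frac12|\xi_S|\len$. A segment parallel to $\xi_S$ and traversed twice gives equality. So $L=2/|\xi_S|$ for the nondegenerate nearby configurations, and their matrices form an open set.
\end{proof}

\section{The Remainder in the Heat Trace}\label{sec:remainder}
We now turn to the heat trace. The upper bound rests on an exact description of the wave trace before time $L$. Dilates of $P$ carry the same boundary conditions as $P$.

\begin{prop}\label{prop:wave}
There are distributions $W_0,\dots,W_n$ on $\R$, with $W_k$ homogeneous of degree $-k$, such that $w_P=\sum_kW_k$ on $(-L,L)$.
\end{prop}
\begin{proof}
We first show that the restriction of $w_{\rho P}$ to $(-L,L)$ is a polynomial in $\rho\ge1$ of degree at most $n$. Take $\rho_0,\dots,\rho_{n+1}\ge1$ and real numbers $\kappa_l$ with $\sum_l\kappa_l\rho_l^j=0$ for $0\le j\le n$. We have to prove that
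\begin{equation}\label{eq:relation}
\sum_l\kappa_l\,w_{\rho_lP}=0\quad\text{on }(-L,L).
\end{equation}
Fix $0<\ell_0<\ell<L$, and let $\e$ be given by Proposition \ref{prop:poly}. Choose in turn $\delta>0$, an integer $N$ and $\eta>0$ such that
\[
2\delta<\min(\e,\ell-\ell_0),\qquad \ell_0/N\le\delta,\qquad 2(N+1)\eta\le\delta .
\]
Let $\phi$ be smooth, even and supported in $[-\delta,\delta]$. Let $0\le\sigma\le\ell_0/N$ and $0\le k\le N$. With $H=H_{\rho P}$, put
\[
A_0=\int\phi(s)\cos(s\sqrt H)\,ds,\qquad A_1=\dots=A_k=\cos(\sigma\sqrt H).
\]
The operator $A_0$ is of trace class.

Take a continuous function $\chi$ supported in the ball of radius $\eta$ about $0$, with $\int\chi=1$. Let $\chi_y$ denote multiplication by $\chi(\cdot-y)$. Inserting $\int\chi_y\,dy=1$ after each factor gives
\begin{equation}\label{eq:chain}
\Tr(A_0\cdots A_k)=\int_{\R^{nk}}\int_{\R^n}\Theta_\rho(x,z)\,dx\,dz,
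\end{equation}
where $z=(z_1,\dots,z_k)$, $z_0=0$ and
\[
\Theta_\rho(x,z)=\Tr\bigl(A_0\chi_{x+z_0}A_1\chi_{x+z_1}\cdots A_k\chi_{x+z_k}\bigr).
\]
The function $\Theta_\rho$ is continuous with compact support. By Theorem \ref{thm:speed} and cyclicity of the trace, it vanishes unless $|z_j-z_{j-1}|\le\sigma+2\eta$ for $1\le j\le k$ and $|z_k-z_0|\le\delta+2\eta$. The polygonal loop $\omega$ through $z_0,\dots,z_k$ then has length at most $\ell_0+2\delta<\ell$.

Fix such a $z$. If $\Theta_\rho(x,z)\ne0$, every point $x+z_j$ is within $\eta$ of $\rho P$. Hence $x$ lies in the compact set
\[
X_\rho=\{x:\rho b_i-u_i\cdot x-h_i(\omega)\ge-\e\text{ for all }i\}.
\]
Define $d^\rho:X_\rho\to[-\e,\e]^m$ by
\[
d^\rho_i(x)=\min\{\rho b_i-u_i\cdot x-h_i(\omega),\ \e\}.
\]
Suppose that $d^\rho(x)=d^{\rho'}(x')$, and compare the polytopes $\rho P-x$ and $\rho'P-x'$. If $d^\rho_i(x)<\e$, their $i$th inequalities are the same. If $d^\rho_i(x)=\e$, both $i$th inequalities hold strictly in the open balls of radius $\e$ about the $z_j$. So the two polytopes agree in these balls, boundary conditions included. Since $\eta+\delta<\e$, Theorem \ref{thm:speed} and translation invariance give $\Theta_\rho(x,z)=\Theta_{\rho'}(x',z)$.

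Consequently there is a single function $\theta$ on $\bigcup_ld^{\rho_l}(X_{\rho_l})$ with $\Theta_{\rho_l}(x,z)=\theta(d^{\rho_l}(x))$ for all $l$ and $x\in X_{\rho_l}$. It is continuous by compactness. If $\nu_\rho$ is the image of Lebesgue measure on $X_\rho$ under $d^\rho$, then
\[
\sum_l\kappa_l\int\Theta_{\rho_l}(x,z)\,dx=\int\theta\;d\Bigl(\sum_l\kappa_l\nu_{\rho_l}\Bigr).
\]
For $d\in[-\e,\e]^m$ we have
\[
\nu_\rho\Bigl(\prod_i[d_i,\e]\Bigr)=V(\rho b-h(\omega)-d).
\]
By Proposition \ref{prop:poly} this is a polynomial in $\rho$ of degree at most $n$. So the signed measure $\sum_l\kappa_l\nu_{\rho_l}$ vanishes on all these boxes, and is therefore zero. By \eqref{eq:chain}, the traces $\Tr\bigl(A_0\cos^k(\sigma\sqrt H)\bigr)$ satisfy the linear relation with coefficients $\kappa_l$ for every $k\le N$.

Now $\cos(N\sigma\sqrt H)$ is a polynomial of degree $N$ in $\cos(\sigma\sqrt H)$, and
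\[
\Tr\bigl(A_0\cos(N\sigma\sqrt H)\bigr)=(w_{\rho P}*\phi)(N\sigma).
\]
Thus $\sum_l\kappa_l\,w_{\rho_lP}*\phi$ vanishes on $[-\ell_0,\ell_0]$. Letting $\phi$ tend to the Dirac mass, and then $\ell_0$ to $L$, proves \eqref{eq:relation}.

Finally we apply this to every dilate of $P$. It gives distributions $W_k$ on $\R$ such that
\[
\langle w_{\rho P},\psi\rangle=\sum_{k=0}^n\rho^k\langle W_k,\psi\rangle
\]
whenever the test function $\psi$ is supported in $(-\rho L,\rho L)$. From $w_{\mu\rho P}(s)=w_{\rho P}(s/\mu)$ we obtain $W_k(s/\mu)=\mu^kW_k(s)$ for $\mu>0$, by comparing coefficients for large $\rho$. Taking $\rho=1$ finishes the proof.
\end{proof}

\begin{thm}\label{thm:upper}
Let $P\subset\R^n$ be a convex polytope with a Dirichlet or Neumann condition on each facet. There are constants $\alpha_0,\dots,\alpha_n$ and $M$ such that, as $t\to0$,
\begin{equation}\label{eq:main}
Z_P(t)=\sum_{k=0}^n\alpha_kt^{-k/2}+R_P(t),\qquad R_P(t)=O\bigl(t^{-M}e^{-L(P)^2/4t}\bigr).
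\end{equation}
\end{thm}
\begin{proof}
Homogeneous distributions are tempered, and $\langle W_k,g_t\rangle=\alpha_kt^{-k/2}$ with $\alpha_k=\langle W_k,g_1\rangle$. By \eqref{eq:transmutation}, $R_P(t)$ is the pairing of $g_t$ with the tempered distribution $w_P-\sum_kW_k$, which vanishes on $(-L,L)$. Let $\psi$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For small $t$ the pairing is unchanged if we multiply $g_t(s)$ by $\psi((|s|-L)/t)$. Every Schwartz seminorm of this product is $O(t^{-M}e^{-L^2/4t})$ for some $M$.
\end{proof}

The coefficients $\alpha_k$ are determined by \eqref{eq:main}, so for Dirichlet polygons $R_P$ is the remainder in \eqref{eq:three}. By Proposition \ref{prop:geodesic}, Theorem \ref{thm:upper} contains the conjectured bound. We next show that the exponent cannot be improved.

\begin{thm}\label{thm:sharp}
Impose the Dirichlet condition on all facets.
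\begin{enumerate}[label=(\alph*)]
\item If $P$ is a convex polygon or a simplex, then
\[
\lim_{t\to0}4t\log|R_P(t)|=-L(P)^2 .
\]
For a polygon with at least four sides, $R_P(t)>0$ for small $t$. For a simplex, $R_P(t)$ has sign $(-1)^{n+1}$ for all $t>0$.
\item Fix the normals $u_1,\dots,u_m$. For almost every $b\in\R^m$ that defines a polytope $P$ with $m$ facets,
\[
\limsup_{t\to0}4t\log|R_P(t)|=-L(P)^2 .
\]
\end{enumerate}
\end{thm}
\begin{proof}
In view of Theorem \ref{thm:upper}, only lower bounds are needed. Suppose that $V$ agrees near $b$ with a polynomial $Q$ of degree at most $n$. Then $\E Q(b-\sqrt{2t}\,h(\beta))$ is a polynomial in $\sqrt t$ of degree at most $n$. It differs from $\E V(b-\sqrt{2t}\,h(\beta))$ by an exponentially small amount. So \eqref{eq:FK} gives
\begin{equation}\label{eq:R}
R_P(t)=(4\pi t)^{-n/2}\,\E\,(V-Q)\bigl(b-h(\sqrt{2t}\,\beta)\bigr).
\end{equation}

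(a) For a simplex, Proposition \ref{prop:simplex}(a) turns this into
\[
R_P(t)=(-1)^{n+1}(4\pi t)^{-n/2}\vol(P)\,\E\bigl(\Lambda(\sqrt{2t}\,\beta)-1\bigr)_+^n .
\]
There are loops with $\Lambda>1$ and length arbitrarily close to $L$, so Lemma \ref{lem:LD}(a) gives the claim.

For a polygon with $m\ge4$, take $Q$ from Lemma \ref{lem:winding}. Its proof identifies $Q(c)$ with the signed area of the polygon cut out by consecutive lines, so $Q=V$ near $b$. By \eqref{eq:planar} and \eqref{eq:R},
\[
4\pi t\,R_P(t)=\E\,U\bigl(b-h(\sqrt{2t}\,\beta)\bigr)-\E\,V\bigl(h(\sqrt{2t}\,\beta)-b\bigr).
\]
By Proposition \ref{prop:polygon} and Lemma \ref{lem:LD}, the first term is at least $e^{-(L^2+o(1))/4t}$, and the second is $O(e^{-(L^2+c)/4t})$ for some $c>0$.

(b) Outside finitely many hyperplanes in the space of $b$, the polytope $P(b)$ is simple. Near such a $b$ the combinatorial type is constant and the vertices depend linearly on $b$. Hence $V$ is locally a polynomial and the numbers $L_S(b)$ are continuous.

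If the claim fails, then for some $c>0$ the set
\[
E=\Bigl\{b:P(b)\text{ simple},\ \limsup_{t\to0}4t\log|R_{P(b)}(t)|<-L(P(b))^2-c\Bigr\}
\]
has positive measure. Let $b^0\in E$ be a density point, and let $Q$ be the polynomial that agrees with $V$ near $b^0$. Let $S$ be a separated set with $L_S(b^0)=L(P(b^0))$. For $T\subseteq S$ write $e_T\in\R^m$ for the indicator vector of $T$, and consider the mixed difference
\[
\Delta f(b)=\sum_{T\subseteq S}(-1)^{|T|}f(b-\delta e_T).
\]
By inclusion and exclusion, for every $b'\in\R^m$,
\[
\Delta V(b')=\vol\{x:u_i\cdot x\le b'_i\text{ for all }i,\ \ u_i\cdot x>b'_i-\delta\text{ for }i\in S\}\ \ge\ 0.
\]
Since $S$ is separated, this vanishes for $b'$ near $b^0$ when $\delta$ is small. So the polynomial $\Delta Q$ is identically zero. For $b$ near $b^0$, equation \eqref{eq:R} now gives
\[
\sum_{T\subseteq S}(-1)^{|T|}R_{P(b-\delta e_T)}(t)=(4\pi t)^{-n/2}\,\E\,\Delta V\bigl(b-h(\sqrt{2t}\,\beta)\bigr).
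\]
Take a curve in $P(b)$ that realizes $L_S(b)$ and shrink it slightly towards an interior point. It then lies in the interior and comes closer than $\delta$ to each $F_i$, $i\in S$. The corresponding loop has $\Delta V(b-h(\omega))>0$. By Lemma \ref{lem:LD}(a), the right side is at least $e^{-(L_S(b)^2+o(1))/4t}$.

As $b^0$ is a density point, for every small $\delta$ there is $b$ with $|b-b^0|\le\delta$ such that all the points $b-\delta e_T$ lie in $E$. By continuity of the lengths, the left side is then $O(e^{-(L_S(b)^2+c/2)/4t})$ if $\delta$ is small enough. This is a contradiction.
\end{proof}

\begin{rem}
By part (a), the Dirichlet spectrum of a convex polygon determines $L$. If $m\ge4$, each side joins two disjoint sides and so has length at least $L/2$. This gives the spectral bound $m\le2|\partial P|/L$ for the number of sides.
\end{rem}

The following example shows that geodesics turning at vertices cannot be left out of the conjecture.

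\medskip
\noindent\textbf{Example.} Let $P$ be the regular $m$-gon with centre $0$ and inradius $r$. A side traversed twice shows that $L\le4r\tan(\pi/m)$, which is less than $4r$ for $m\ge5$.

Now take a closed billiard trajectory with bounce points $x_j$, and let $v_j$ be its unit direction from $x_j$ to $x_{j+1}$. We allow it to hit vertices, and require only that $v_{j-1}-v_j$ be an outer normal of a supporting line at $x_j$, as in \cite{BB}. This includes limits of ordinary periodic orbits. Its length is
\[
\sum_jx_j\cdot(v_{j-1}-v_j)\ \ge\ r\sum_j|v_{j-1}-v_j|\ \ge\ 4r .
\]
To see the last inequality, recall that a closed curve of length less than $4$ lies in a disc of radius less than $1$. If all the unit vectors $v_j$ lay in such a disc, they would have positive inner product with its centre, and the trajectory could not close.

By Theorem \ref{thm:sharp}, the conjectured bound is therefore false for every $m\ge5$ if $L$ is taken to be the length of the shortest billiard trajectory.

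\section{Inverse Spectral Problems}\label{sec:inverse}
In this section all boundary conditions are Dirichlet. Lu and Rowlett \cite{LR} showed that the presence of corners is audible among simply connected planar domains with piecewise smooth boundary. For convex domains we can hear that the boundary is polygonal, with no regularity assumption.

\begin{thm}\label{thm:hear}
A convex body $\Omega\subset\R^2$ is a polygon if and only if
\[
Z_\Omega(t)=\alpha_2t^{-1}+\alpha_1t^{-1/2}+\alpha_0+O(e^{-c/t})
\]
for some constants $\alpha_k$ and some $c>0$. In particular, a convex planar domain isospectral to a polygon is a polygon.
\end{thm}
\begin{proof}
Every polygon, convex or not, has such an expansion \cite{BS}. Conversely, assume the expansion. By \eqref{eq:FK}, the function
\[
\E\vol(\Omega\ominus s\beta)=2\pi s^2Z_\Omega(s^2/2)
\]
is a quadratic polynomial in $s$ with constant term $\vol(\Omega)$, up to $O(e^{-2c/s^2})$. A third difference annihilates this polynomial, so $\E T_\Omega(\sqrt{2t}\,\beta)$ is exponentially small in $1/t$.

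By Proposition \ref{prop:third}(a), the negative part of the bounded function $T_\Omega$ vanishes unless $3\|\omega\|\ge r$. Its expectation is therefore exponentially small, and hence so is that of the positive part. By Lemma \ref{lem:LD}(a), the positive part vanishes on all sufficiently short loops. So $T_\Omega$ vanishes on such loops, and Proposition \ref{prop:third}(b) applies.
\end{proof}

A triangle is determined among triangles by its spectrum \cite{Dur}, and even by the three coefficients in \eqref{eq:three} \cite{GM}. For $n\ge3$ the $n+1$ coefficients in \eqref{eq:main} are too few, since a simplex has $n(n+1)/2$ parameters. The exponent $L$ adds only one number. However, it is given by different formulas on different parts of $\mathcal G$, and analytic continuation lets us use all of them at once.

\begin{thm}\label{thm:simplices}
In every dimension there is an open dense subset of $\mathcal G$ of full measure such that each simplex in it is isospectral to only finitely many simplices, up to congruence.
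\end{thm}
\begin{proof}
Write $Z_t(G)$ for the heat trace. In the coordinates $\mu_1,\dots,\mu_n$, the Laplacian is the operator $H(G)$ associated with the form $\int\sum G_{ij}\partial_if\,\overline{\partial_jf}$ on $H^1_0$ of a fixed simplex. For complex symmetric $G$ with positive definite real part, these forms are a holomorphic sectorial family, so $e^{-tH(G)}$ is holomorphic in $G$ \cite[Chapters VII and IX]{Kato}. The operator $H(G)^{-1}$ factors through the embedding of $H_0^1$ in $L^2$, which lies in the Schatten class of order $n+1$. Hence the trace norm of $e^{-tH(G)}$ is locally bounded, and $Z_t$ is real analytic on $\mathcal G$.

Let $p$ be the largest dimension of the span of the differentials $dZ_t(G)$, $t>0$, as $G$ varies. Choose $t_1,\dots,t_p$ such that
\[
\Xi=dZ_{t_1}\wedge\dots\wedge dZ_{t_p}
\]
is not identically zero. Then $\Xi\ne0$ on an open dense set of full measure. On that set every $Z_t$ is locally constant along the level manifolds of $\zeta=(Z_{t_1},\dots,Z_{t_p})$. By Theorem \ref{thm:sharp}(a), so is $L$. Proposition \ref{prop:simplex}(b) now shows that $dq_S\wedge\Xi=0$ on a nonempty open set, and hence on all of $\mathcal G$, for each nonempty $S\subseteq[n]$. The linear forms $q_S$ with $|S|\le2$ span the dual of the space of symmetric matrices. It follows that $p=\dim\mathcal G$, so $\zeta$ is a local diffeomorphism wherever $\Xi\neq0$.

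The simplex lies in a slab of width $G_{ii}^{-1/2}$ for each $i$. Therefore
\[
G_{ii}\le\lambda_1/\pi^2,\qquad \det G=(n!\vol P)^{-2}.
\]
Since $\lambda_1$ and the volume are spectral invariants, the matrices isospectral to some element of a given compact subset of $\mathcal G$ form a compact set.

Let $\mathcal E$ be the set of $G$ isospectral to some $G'$ with $\Xi(G')=0$. It is closed by the compactness just noted. It is null, because $\zeta$ maps it into the critical values, which are null by Sard's theorem, and $\zeta$ is a local diffeomorphism almost everywhere. For $G\notin\mathcal E$ the set of matrices isospectral to $G$ is compact and discrete, hence finite.
\end{proof}

\section{Discussion}\label{sec:discussion}
We have bounded the remainder in the heat trace of every convex polytope in terms of one geometric length, and shown the bound to be exact in the cases of Theorem \ref{thm:sharp}. We have not proved exactness for Neumann conditions, nor for every polytope in dimension $n\ge3$. The difficulty in the second case is already visible in the plane, where a pair of disjoint sides contributes with a positive sign and the three sides of a triangle with a negative one. In higher dimensions both kinds of family can occur in one polytope with the same length, and one would have to exclude exact cancellation between them. The same difficulty stands in the way of extending Theorem \ref{thm:hear} to convex bodies in $\R^n$. It would also be interesting to remove the exceptional set from Theorem \ref{thm:simplices}, and to decide whether two noncongruent tetrahedra can be isospectral.

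\appendix
\section{}\label{appendix}
Here we prove Lemma \ref{lem:winding}, beginning with its statement.

\begin{lem}
The function $N_c$ vanishes almost everywhere outside a bounded set, and $Q(c)=\int N_c(x)\,dx$ is a quadratic form in $c$.
\end{lem}
\begin{proof}
Let $\ell_i$ be the line $u_i\cdot x=c_i$ and put $v_i=\ell_i\cap\ell_{i+1}$. The points $v_i$ depend linearly on $c$. We claim that, off the lines, $N_c$ is the winding number of the closed path $v_1v_2\dots v_m$.

Let $y$ be the coordinate along $\ell_i$ in the direction obtained by turning $u_i$ counterclockwise through a right angle. On $\ell_i$ we have $i-1\in J_c$ exactly when $y<y(v_{i-1})$, and $i+1\in J_c$ exactly when $y>y(v_i)$. So when $x$ crosses $\ell_i$ at a generic point in the direction $u_i$, the function $N_c$ jumps by
\[
-1+\mathbf 1\{y<y(v_{i-1})\}+\mathbf 1\{y>y(v_i)\}.
\]
This is zero outside the segment $v_{i-1}v_i$. On the segment it is $-1$ if $y(v_{i-1})<y(v_i)$ and $+1$ otherwise. These are the jumps of the winding number. If two of the lines coincide, they are not consecutive, and their jumps add for both functions. The difference of the two functions is therefore constant.

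Far along a ray that is parallel to none of the lines, $J_c$ is a single proper cyclic interval, so both functions vanish there. This proves the claim. The integral of the winding number is the signed area $\frac12\sum_i\det(v_{i-1},v_i)$, which is a quadratic form in $c$.
\end{proof}

\end{document}
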